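# SHEPP'S COVERING THEOREM FOR DISCONNECTED SETS AND THE LIMITS OF BILLARD'S CONDITION

Claude

*Autonomous unpublished manuscript*

We determine how far Billard's second moment condition decides Dvoretzky's covering problem when the sets thrown on the circle are not arcs. If the number of components is bounded, the condition is necessary and sufficient, and the theorems of Shepp and Kahane hold with lengths replaced by measures. If the number of components may tend to infinity, however slowly, the condition is not sufficient. For an explicit family we compute the critical constant and find that it exceeds the second moment prediction.

**1. Introduction.** Dvoretzky [4] asked when arcs of lengths $\ell_1\ge \ell_2\ge\cdots$, placed independently and uniformly, cover a circle of unit length. Billard [3] obtained a necessary condition from the second moment of the uncovered length. Shepp [12] proved that covering is equivalent to $\sum n^{-2}\exp(\ell_1+\cdots+\ell_n)=\infty$. Kahane [8] showed that the second moment condition, in the form of a capacity, is exact for every compact subset of the circle, and he also treated homothetic simplices on a torus. Recently Anttila and Myllyoja [2] settled the case of arcs with nonuniform centers, and Zhou [14] that of balls on a torus. In all these theorems the sets are convex.

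The problem has also long been posed for general open sets; see Wschebor [13] and Chapter 11 of [7]. Billard's condition remains necessary there. To our knowledge its sufficiency has not been decided even for unions of two arcs. Some restriction on the sets is needed, because deleting suitable closed null sets destroys covering without changing any moment (Section 4). The natural parameter is the number of components.

In this note we show that the dividing line is exactly boundedness of this number (Theorems 2 and 3). For arbitrary prescribed measures and numbers of components, we give a necessary and sufficient condition for covering by all shapes (Theorem 1). We also show that with polynomially many components the second moment can give the wrong critical constant (Theorem 4). We do not obtain a criterion for each individual sequence with unboundedly many components.

Several ideas are borrowed. That concentrating length helps covering was shown for arcs by Huffer and Shepp [6], and comparing general sets with arcs of equal measure goes back to [13]. Reweighting a second moment is the method of Achlioptas and Peres [1]. The size-biasing in Theorem 4 follows [9] and [10], and exponential tilting of covering numbers was used by Fan [5]. Lemma 2 is a form of the layer-cake argument for rearrangements [11].

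**2. Notation.** Let $\mathbb T=\mathbb R/\mathbb Z$, with Lebesgue measure $|\cdot|$, and let $\|x\|$ be the distance from $x$ to $0$. Let $g_n$ be a union of at most $m_n$ disjoint open arcs, of total length $v_n$. We assume that $1/4\ge v_1\ge v_2\ge\cdots>0$ and $v_n\to0$. Put $G_n=g_n+\omega_n$, where the $\omega_n$ are independent and uniform on $\mathbb T$.

A nonempty compact set $K$ is *covered* if almost surely each of its points lies in infinitely many $G_n$. This is a tail event. Hence $K$ is covered if and only if $\mathbf P(K\subset\bigcup_{n\ge N}G_n)=1$ for every $N$.

Write $\xi_n(x)=|g_n\cap(g_n+x)|$, so that $\mathbf P(x,y\in G_n)=\xi_n(x-y)$. We use three kernels:

$$k(x)=\exp\sum_n\xi_n(x),\qquad \Phi(x)=\exp\sum_n(v_n-\|x\|)^+,\qquad \Psi(x)=\exp\sum_n(v_n-m_n\|x\|)^+ .$$

The energy of a probability measure $\sigma$ for a kernel $f$ is $I_f(\sigma)=\iint f(x-y)\,d\sigma(x)\,d\sigma(y)$. We write $\operatorname{Cap}_f(K)=0$ if every probability measure on $K$ has infinite energy. Each kernel above is an increasing limit of continuous positive definite functions, so Lebesgue measure minimizes its energy. Thus $\operatorname{Cap}_f(\mathbb T)=0$ if and only if $\int f=\infty$.

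*Billard's condition* for $K$ is $\operatorname{Cap}_k(K)=0$. We shall use the following result.

KAHANE'S THEOREM [8]. *Independent uniformly placed open arcs of lengths $\ell_n\to0$ cover a compact set $K$ if and only if $K$ has zero capacity for the kernel $\exp\sum_n(\ell_n-\|x\|)^+$.*

Our examples are built from *combs*. To form an $(L,m)$-comb, with $L\le1/2$, divide $[0,L]$ into $m$ equal cells. In each cell select the left or the right closed half by an independent fair coin, and take the interior of the union of the selected halves. The comb has measure $L/2$ and at most $m$ components.

Let $G$ be a comb translated by an independent uniform $\omega$. Define

$$J=(0,L)+\omega,\qquad \eta(x)=\mathbb 1(x\in J),\qquad B(x)=2^{\eta(x)}\,\mathbb 1(x\notin G). \tag{1}$$

The function $B-1$ vanishes off $J$. Given $\omega$, its values at points of $J$ other than endpoints of half-cells are symmetric signs, independent in different cells. Therefore $\mathbf E(B(x)\mid\omega)=1$ almost surely, and

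$$\mathbf E\,B(x)B(y)\le 1+L\,\mathbb 1(\|x-y\|\le L/m). \tag{2}$$

**3. Theoretical results.** We begin with the second moment argument, in a form that allows weights and random shapes.

LEMMA 1. *Let $(G_n,Q_n)$ be independent pairs, where $G_n$ is a random open set and $Q_n\ge0$ is a jointly measurable random function which vanishes on $G_n$ and satisfies $\mathbf EQ_n(x)=1$ for all $x$. Suppose that a probability measure $\sigma$ on $K$ satisfies*

$$\sup_N\iint\prod_{n\le N}\mathbf E\,Q_n(x)Q_n(y)\,d\sigma(x)\,d\sigma(y)<\infty .$$

*Then $\mathbf P(K\not\subset\bigcup_nG_n)>0$.*

PROOF. The variable $Z_N=\int\prod_{n\le N}Q_n\,d\sigma$ has mean one, so $\mathbf P(Z_N>0)\ge1/\mathbf EZ_N^2$ is bounded below. If $Z_N>0$, the compact set $K\setminus\bigcup_{n\le N}G_n$ is nonempty. These sets decrease with $N$, and the claim follows. □

The usual weight is $Q_n(x)=\mathbb 1(x\notin G_n)/(1-v_n)$. For this choice,

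$$\mathbf E\,Q_n(x)Q_n(y)=1+\frac{\mathbf P(x,y\in G_n)-v_n^2}{(1-v_n)^2}\le\exp\{(1+4v_n)\mathbf P(x,y\in G_n)\}. \tag{3}$$

Moreover, by the Cauchy–Schwarz inequality,

$$\iint\xi_n(x-y)\,d\sigma(x)\,d\sigma(y)=\int\sigma(g_n+\omega)^2\,d\omega\ge v_n^2. \tag{4}$$

If $I_k(\sigma)<\infty$, then (4) gives $\sum v_n^2<\infty$. Since $\xi_n\le v_n$, the bound (3) then shows that Lemma 1 applies. This is the classical necessity of Billard's condition.

Our first theorem says exactly when the measures and the numbers of components force covering.

THEOREM 1. *Fix $(v_n)$ and $(m_n)$ with $\sum v_n^2<\infty$. A compact set $K$ is covered for every choice of sets $g_n$ of measure $v_n$ with at most $m_n$ components if and only if $\operatorname{Cap}_\Psi(K)=0$.*

PROOF. Let $g$ have components $I_1,\dots,I_p$ and measure $v\le1/4$, and let $E$ be a nonempty compact set. Denote by $q$ the probability that a uniform translate of $g$ fails to contain $E$. Denote by $q'$ the corresponding probability when the $I_i$ are translated independently. Put $\pi_i=\mathbf P(E\subset I_i+\omega)$. Since the components are disjoint and $E$ is nonempty,

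$$1-q\ge\sum_i\pi_i .$$

Fix $x\in E$. Suppose that the independent arcs cover $E$ but no single one does. Then some arc $i$ contains $x$ and leaves a nonempty part of $E$ to the other arcs. Arc $i$ contains $x$ with probability $|I_i|$. Given its position, the others cover a nonempty remainder with probability at most $v$. Hence

$$1-q'\le\sum_i\pi_i+v^2 .$$

Also $q'\ge1-v$, by considering the point $x$ alone. Consequently

$$q\le q'+v^2\le(1+2v^2)\,q'. \tag{5}$$

Now replace $G_{N_0},\dots,G_N$, one at a time, by independent translates of their components. At each step apply (5) to the part of $K$ left uncovered by all the other sets; if that part is empty, both probabilities are zero. It follows that the probability of failing to cover $K$ is at most $\prod_n(1+2v_n^2)$ times the corresponding probability for the independent components.

The kernel of these components is at least $\Psi$, because

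$$\sum_i(|I_i|-r)^+\ge(v-pr)^+ .$$

If $\operatorname{Cap}_\Psi(K)=0$, Kahane's theorem and compactness show that their failure probability tends to zero as $N\to\infty$. This holds for every $N_0$, so $K$ is covered.

Conversely, suppose that $I_\Psi(\sigma)<\infty$ for some $\sigma$ on $K$. Divide $\mathbb T$ into $m_n$ equal slots, and form $g_n$ by placing an arc of length $v_n/m_n$ uniformly inside each slot, independently. A given point belongs to $g_n$ with probability at most $v_n/(1-v_n)$. Separating the cases where $x$ and $y$ lie in the same arc and in different arcs, we get

$$\mathbf P(x,y\in G_n)\le(v_n-m_n\|x-y\|)^++2v_n^2 .$$

By (3) and Lemma 1, covering fails with positive probability. By Fubini's theorem, it fails for some fixed choice of the shapes. □

To pass from $\Psi$ to Billard's kernel we must control the peaks that $k$ can have away from the origin. The next two lemmas do this.

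LEMMA 2. *Let $\mu$ be a probability measure on $\mathbb T$ and let $f_n,h_n\ge0$, where each $h_n$ is a nonincreasing function of $\|x\|$. Suppose that, for some $C\ge1$,*

$$\mu(f_n>t)\le C\mu(h_n>t)\qquad\text{for all } n \text{ and all } t\ge0 .$$

*Then $\int\exp(\sum f_n)\,d\mu\le C\int\exp(\sum h_n)\,d\mu$.*

PROOF. The sets $\{h_n>t\}$ are totally ordered by inclusion. Hence, for any indices $n_1,\dots,n_p$ and levels $t_1,\dots,t_p$,

$$\mu\Big(\bigcap_i\{f_{n_i}>t_i\}\Big)\le C\min_i\mu(h_{n_i}>t_i)=C\mu\Big(\bigcap_i\{h_{n_i}>t_i\}\Big).$$

Integrating over the levels gives $\int\prod_if_{n_i}\,d\mu\le C\int\prod_ih_{n_i}\,d\mu$, with a constant that does not depend on $p$. Now expand the exponentials. □

LEMMA 3. *Let $g$ have at most $m$ components and measure $v\le1/4$, and put $\xi(x)=|g\cap(g+x)|$. For $0<s\le v$, the set $\{\xi>v-s\}$ is contained in $5m^2$ closed arcs of length $s$.*

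PROOF. Suppose first that $2s>v/m$. If $\xi(x)>0$, then $x\in I_i-I_j$ for two components of $g$. There are at most $m^2$ such arcs, of total length at most $2mv<4m^2s$. They can be covered by $5m^2$ arcs of length $s$.

Now suppose that $2s\le v/m$. Both $g$ and its complement contain an arc of length $2s$. The continuous function $F(p)=|g\cap[p,p+2s]|$ therefore takes the values $2s$ and $0$, and we may fix $p$ with $F(p)=s$. If $\xi(x)>v-s$, then

$$|F(p-x)-F(p)|\le|g\setminus(g+x)|=v-\xi(x)<s .$$

Thus $0<F(p-x)<2s$, and $[p-x,\,p-x+2s]$ contains one of the at most $2m$ endpoints of $g$. This confines $x$ to $2m$ arcs of length $2s$, and hence to $4m$ arcs of length $s$. □

THEOREM 2. *Suppose that every $g_n$ has at most $m$ components. For a compact set $K$ the following are equivalent:*

(a) *$K$ is covered;*

(b) $\operatorname{Cap}_k(K)=0$;

(c) $\operatorname{Cap}_\Phi(K)=0$, *that is, $K$ is covered by arcs of lengths $v_n$.*

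*In particular, whatever the shapes, the circle is covered if and only if*

$$\sum_n n^{-2}\exp(v_1+\cdots+v_n)=\infty .$$

PROOF. We have already seen that (a) implies (b).

Let $\sigma$ be a probability measure on $K$, let $\mu$ be the law of $x-y$ under $\sigma\otimes\sigma$, and put $W(s)=\mu(\|x\|<s)$. We claim that every closed arc $A$ of length $s\le1/2$ satisfies

$$\mu(A)\le4W(s). \tag{6}$$

To see this, partition $\mathbb T$ into $q=\lceil1/s\rceil$ equal half-open arcs $D_i$, so that $\sum_i\sigma(D_i)^2\le W(s)$. If $x\in D_i$, $y\in D_j$ and $x-y\in A$, then $(i-j)/q$ lies in a fixed open arc of length $s+2/q\le4/q$. This leaves at most four values of $i-j$ modulo $q$. By the Cauchy–Schwarz inequality each value contributes at most $\sum_i\sigma(D_i)^2$, which proves (6).

By Lemma 3 and (6), for $0\le t<v_n$,

$$\mu(\xi_n>t)\le20m^2\,W(v_n-t)=20m^2\,\mu\big((v_n-\|x\|)^+>t\big).$$

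For $t\ge v_n$ the left side is zero. Lemma 2 gives $I_k(\sigma)\le20m^2I_\Phi(\sigma)$, so (b) implies (c).

Finally, assume (c) and define $\Psi$ with $m_n=m$. By (6), $W(s)\le8mW(s/m)$ for $s\le 1/4$. Hence

$$\mu\big((v_n-\|x\|)^+>t\big)\le8m\,\mu\big((v_n-m\|x\|)^+>t\big).$$

Lemma 2 gives $I_\Phi(\sigma)\le8mI_\Psi(\sigma)$, and so $\operatorname{Cap}_\Psi(K)=0$. If $\sum v_n^2<\infty$, Theorem 1 yields (a). If $\sum v_n^2=\infty$, keep only the longest component of each $g_n$. The squares of these lengths have infinite sum, so these arcs alone cover $K$, by (4) and Kahane's theorem.

The last assertion follows from (c) and Shepp's theorem [12]. □

The bound on the number of components cannot be replaced by any growth condition.

THEOREM 3. *Let $m_n$ be positive integers with $m_n\to\infty$. There are sets $g_n$ with at most $m_n$ components, with nonincreasing measures and with diameters tending to zero, such that $\int k=\infty$ and yet the circle is not covered.*

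PROOF. We construct the sequence in blocks. A block has a parameter $\varepsilon>0$ and positive integer parameters $T,m,N$. It consists of $N$ arcs of length $\ell=N^{-1}\log(\varepsilon N)$, followed by $TN$ independent $(1/N,m)$-combs.

Give the arcs the usual weights, and give the combs the weights $B$ of (1). By (3) and (2), the product of $\mathbf EQ_n(0)Q_n(x)$ over the block is at most

$$\kappa(x)=\exp\Big\{N(1+4\ell)(\ell-\|x\|)^++T\,\mathbb 1\Big(\|x\|\le\frac1{mN}\Big)\Big\}.$$

Suppose that the blocks $1,\dots,j-1$ have been chosen, with functions $\kappa_1,\dots,\kappa_{j-1}$. For block $j$ choose, in this order,

$$\varepsilon=2^{-j}\Big/\prod_{i<j}\sup\kappa_i,\qquad T\ \text{with}\ \ 2\varepsilon e^{T/8-1}\ge j,\qquad m\ge e^T .$$

Then take $N$ so large that:

- $1/N<\ell\le2^{-j-1}$ and $4N\ell^2\le1$;
- $\ell$ is less than the measure of every earlier set;
- $m_n\ge m$ for all $n>N$.

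The requirements on components, measures and diameters are then met.

Consider the interval $\|x\|\le1/N$. There the arcs of block $j$ contribute at least $\log(\varepsilon N)-1$ to $\log k$. For a comb of this block, $\xi_n$ vanishes outside the interval and has integral $v_n^2=1/(4N^2)$, so its mean over the interval is $1/(8N)$. Jensen's inequality gives

$$\int k\ \ge\ \frac2N\cdot\frac{\varepsilon N}{e}\cdot e^{T/8}\ \ge\ j .$$

Thus $\int k=\infty$ for every outcome of the coins.

On the other hand, $\kappa_j(x)=1$ for $\|x\|\ge\ell$. For $\|x\|<\ell$ we have $\kappa_j(x)\le e\,\varepsilon Ne^{-N\|x\|}$, with an additional factor $e^T$ when $\|x\|\le1/(mN)$. Therefore

$$\int(\kappa_j-1)\le2e\varepsilon\,(1+e^T/m)\le4e\varepsilon .$$

Since $\prod_{i\le j}\kappa_i=1+\sum_{i\le j}(\kappa_i-1)\prod_{l<i}\kappa_l$, the choice of $\varepsilon$ gives $\int\prod_{i\le j}\kappa_i\le1+4e$ for all $j$. Lemma 1 applies with $\sigma$ equal to Lebesgue measure. By Fubini's theorem, the circle is not covered for some outcome of the coins. □

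The usual second moment fails here because it is dominated by rare stretches which lie outside most of the arcs $J$. The weight $B$ shifts attention to points which lie inside these arcs and escape through the holes. The next theorem measures the effect exactly.

THEOREM 4. *Let $c>0$, $\beta>0$ and $b=1+\beta$. For $n\ge n_0$, where $n_0\ge4c$, let the $g_n$ be independent $(2c/n,\lceil n^\beta\rceil)$-combs, so that $v_n=c/n$. Put*

$$c_2=\frac{2b}{1+b},\qquad c_*=\frac1{2(1-2^{-1/b})}. \tag{7}$$

*Then $c_2<c_*$, and the following hold.*

(i) *If $c\ge c_2$, then $\int k=\infty$ for every outcome of the coins.*

(ii) *If $c<c_*$, the circle is not covered, for almost every outcome of the coins.*

(iii) *If $c>c_*$, the circle is covered, for almost every outcome of the coins.*

PROOF. The function $2^{-t}+(1+t)/4-1$ is strictly decreasing on $[0,1]$ and vanishes at $t=1$. Taking $t=1/b$ gives $c_2<c_*$.

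All sums and products below start at $n_0$. Write $L_n=2c/n$ and $m_n=\lceil n^\beta\rceil$, and let $h_n=L_n/m_n\le2cn^{-b}$ be the length of a cell.

(i) Let $r>0$ be small. For $0\le x\le r$ we have $\xi_n(x)\ge v_n-m_nr$. Hence the indices $n\le r^{-1/b}$ contribute at least $(c/b)\log(1/r)-O(1)$ to $\log k(x)$.

Every interval of length $r$ inside $[0,L_n]$ meets $g_n$ in measure at least $(r-h_n)/2$. It follows that

$$\frac1r\int_0^r\xi_n=\frac1r\int_{g_n}|g_n\cap[y,y+r]|\,dy\ \ge\ \Big(\frac{L_n}2-r\Big)^+\Big(\frac12-\frac{h_n}{2r}\Big)^+\ge\ \frac{L_n}4-\frac r2-\frac{L_nh_n}{4r}.$$

Summing the right side over $r^{-1/b}<n\le1/r$ gives $(c/2)(1-1/b)\log(1/r)-O(1)$. By Jensen's inequality, $\int_0^rk\ge C^{-1}r^{1-c/c_2}$. If $c\ge c_2$, this bound does not tend to zero with $r$, so $k$ is not integrable.

For (ii) and (iii), let $J_n,\eta_n,B_n$ be as in (1), and put

$$s=2^{-1/b},\qquad A_n(x)=\frac{s^{\eta_n(x)}}{1-(1-s)L_n},\qquad\theta=2c(1-s)=\frac c{c_*}.$$

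Then $\mathbf EA_n(x)=\mathbf EA_n(x)B_n(x)=1$. Probabilities now refer to coins and translations together. By the zero–one law and Fubini's theorem, it is enough to work with this joint law.

(ii) Let $Z_N=\int\prod_{n\le N}A_n(x)B_n(x)\,dx$. Define $\hat{\mathbf P}$ as the product measure under which the $n$th translated comb has density $A_n(0)B_n(0)$ with respect to its original law. By translation invariance, $\mathbf E[Z_Nf(Z_N)]=\hat{\mathbf E}f(Z_N)$ for $f\ge0$. Thus $Z_N$ has its size-biased law under $\hat{\mathbf P}$.

Write $\eta_n=\eta_n(0)$ and $\eta=(\eta_n)$. The conditional Jensen inequality gives

$$\mathbf P(Z_N>0)=\hat{\mathbf E}\,\frac1{Z_N}\ \ge\ \hat{\mathbf E}\,\frac1{\hat{\mathbf E}(Z_N\mid\eta)}. \tag{8}$$

It therefore suffices to show that $\sup_N\hat{\mathbf E}(Z_N\mid\eta)<\infty$ almost surely.

Under $\hat{\mathbf P}$ the $\eta_n$ are independent, with means $2cs/n+O(n^{-2})$. Hence, almost surely,

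$$S(R):=\sum_{n\le R}\eta_n\sim2cs\log R,\qquad\sum_n\eta_nL_n<\infty. \tag{9}$$

Given $\eta$, the combs remain independent, and $\omega_n$ is uniform on the set of positions compatible with $\eta_n$. All coins remain fair and independent, except that of a cell containing $0$.

Fix $x$ with $\|x\|=r>0$, and put $e_n=\hat{\mathbf E}(A_n(x)B_n(x)\mid\eta)$. There are four cases.

- If $L_n\le r$ and $\eta_n=0$, then $x\in J_n$ with probability $L_n/(1-L_n)\ge L_n$. So $e_n\le1$.
- If $L_n\le r$ and $\eta_n=1$, then $x\notin J_n$. So $e_n=(1-(1-s)L_n)^{-1}\le e^{L_n}$.
- If $L_n>r$ and $\eta_n=0$, then $e_n\le A_n(0)$.
- If $L_n>r$ and $\eta_n=1$, then $x\notin J_n$ with probability $r/L_n$. Apart from a null event, $x$ shares a cell with $0$ only if $h_n>r$. Since $s>1/2$, we get $e_n\le A_n(0)\,2^{\mathbb 1(h_n>r)}(1+2r/L_n)$.

Put $R=2c/r$. Then $L_n>r$ means $n<R$, and $h_n>r$ implies $n<R^{1/b}$. So, for every $N$,

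$$\log\prod_{n\le N}e_n\le\max_{M\le R}\sum_{n\le M}\log A_n(0)+S(R^{1/b})\log2+\frac2R\sum_{n\le R}n\eta_n+\sum_n\eta_nL_n . \tag{10}$$

We evaluate the right side using (9). Since $1-s+s\log s>0$, the first term is $(2c(1-s+s\log s)+o(1))\log R$. The second is $(-2cs\log s+o(1))\log R$. For every $\delta\in(0,1)$ the third is at most $2\delta S(R)+2(S(R)-S(\delta R))$, so it is $o(\log R)$. The fourth is finite.

The right side of (10) is thus $(\theta+o(1))\log R$. It is locally bounded in $R$ and does not depend on $N$. As $\theta<1$, its exponential is integrable in $x$. Hence (8) is bounded below uniformly in $N$, and (ii) follows by compactness, as in Lemma 1.

(iii) Consider the step function

$$Y_R(x)=\prod_{n\le R^b}A_n(x)\prod_{n\le R}B_n(x).$$

Its possible breakpoints are the endpoints of $J_n$ for $n\le R^b$ and the endpoints of half-cells for $n\le R$. There are $O(R^b)$ of them, and almost surely different combs have no breakpoint in common.

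Near a breakpoint $p$ of comb $i$, the factor contributed by that comb is at most $3$. The product of the other factors is locally constant there, and by independence its value at $p$ has mean one. Summing over the breakpoints gives

$$\mathbf E\sup_xY_R(x)=O(R^b).$$

In the same way, $\mathbf E\sup_x\prod_{n\le R}2^{\eta_n(x)}=O(R^{1+2c})$.

Let $R_j=\exp(b^j)$ and $a_j(x)=b^{-j}\sum_{n\le R_j}\eta_n(x)$, and fix $\theta'\in(1,\theta)$. By Markov's inequality and the Borel–Cantelli lemma, there is a constant $C$ such that almost surely, for all large $j$ and all $x$,

$$\log Y_{R_j}(x)\le\theta'b^{j+1}\qquad\text{and}\qquad a_j(x)\le C. \tag{11}$$

Suppose that $x$ lies in no $G_n$. Then $B_n(x)=2^{\eta_n(x)}$ for all $n$. Since $R_j^b=R_{j+1}$,

$$b^{-j-1}\log Y_{R_j}(x)=\theta-\frac{\log2}{b}\big(a_{j+1}(x)-a_j(x)\big)+o(1).$$

The first bound in (11) now forces $a_j(x)\to\infty$, contradicting the second. Thus the $G_n$ cover the circle almost surely. Since $n_0$ may be increased at will, every point is covered infinitely often. □

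Theorem 4 leaves the value $c=c_*$ undecided.

**4. Numerical examples.** Take $v_n=c/n$ for large $n$. If $c<1$, no choice of shapes covers the circle. Indeed, $\xi_n\le v_n$ and $\int\xi_n=v_n^2$. So the integral of any product of the $\xi_n$ is at most that of the corresponding product of the functions $v_n\mathbb 1(\|x\|<v_n/2)$. Expanding the exponential gives $\int k\le C\int\|x\|^{-c}dx<\infty$.

For $m_n=\lceil n^\beta\rceil$ we have

$$\log\Psi(x)=\frac{c}{1+\beta}\log\frac1{\|x\|}+O(1).$$

By Theorem 1, all shapes cover the circle exactly when $c\ge1+\beta$. Letting $\beta\to0$, we see that if $m_n=n^{o(1)}$, the critical constant is $1$ for all shapes, and Billard's condition predicts it correctly. Theorem 4 shows that this fails for every positive power of $n$.

Table 1 lists the constants. The entries are computed from (7) and rounded.

TABLE 1
*Constants for $v_n=c/n$ and at most $\lceil n^\beta\rceil$ components*

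| $\beta$ | Billard's integral diverges for combs from $c_2$ | Critical constant for combs, $c_*$ | All shapes cover from $1+\beta$ |
|---|---|---|---|
| 0.25 | 1.11 | 1.17 | 1.25 |
| 0.5 | 1.20 | 1.35 | 1.50 |
| 1 | 1.33 | 1.71 | 2.00 |
| 2 | 1.50 | 2.42 | 3.00 |
| 4 | 1.67 | 3.86 | 5.00 |
| 9 | 1.82 | 7.47 | 10.00 |

As $\beta\to\infty$, $c_2$ stays below $2$, while $c_*\sim\beta/(2\log2)$. The second moment prediction can therefore be wrong by an arbitrarily large factor. Multiplying the sets by $\mathbb T^{d-1}$ gives the same examples on every torus.

We end with the elementary example mentioned in the Introduction, for which we claim no novelty. Partition the positive integers into infinite sets $\Lambda_n$, and let

$$F_n=\{x:\|8^jx\|\le1/4\text{ for all }j\in\Lambda_n\}.$$

Each $F_n$ is closed and null. By nested intervals, $\bigcap_n(F_n+\omega_n)$ is nonempty for every choice of the $\omega_n$. Removing $F_n$ from the $n$th arc thus leaves $k$ unchanged and makes covering impossible. These sets have infinitely many components. The examples in Theorems 3 and 4 are finite unions of arcs, each equal to the interior of its closure, so their failure to cover is not an effect of null sets.
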